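\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Union-free subfamilies by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser asked for the largest number $f(m)$ such that among any $m$ sets one can choose $f(m)$, none of which is the union of two other chosen sets. Fox, Lee and Sudakov showed that $f(m)=\lfloor\sqrt{4m+1}\rfloor-1$. We give a short proof of their theorem. If the largest union-free subfamily has size $\alpha$, we label the sets with the numbers $1,\ldots,\alpha$ so that label $v$ is used at most $v/2+1$ times, and the sharp bound follows by summing over $v$.

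A related labeling gives a short proof, with a better constant, of their lower bound for subfamilies in which no set is the union of $a$ others.
\end{abstract}

\section{Introduction}

Many extremal problems ask how much of an arbitrary finite structure can be kept if a given equation is to have no solutions. A classical example is the theorem of Erd\H{o}s \cite{Er65} that from any $n$ nonzero integers one can select at least $n/3$ among which $x+y=z$ has no solution. Eberhard, Green and Manners \cite{EGM} proved that the fraction $1/3$ cannot be increased.

Moser posed the corresponding question for unions. Call a family of sets \emph{union-free} if $X\cup Y=Z$ has no solution in distinct members $X,Y,Z$, and let $f(m)$ be the largest integer such that each family of $m$ sets has a union-free subfamily with $f(m)$ members. Chains and antichains are union-free, which gives Riddell's bound $f(m)\ge\sqrt m$. Erd\H{o}s and Koml\'os \cite{ErKo} showed that this is the right order of growth. The lower bound was raised to $\sqrt{2m}-1$ by Kleitman \cite{Kl73} and by Erd\H{o}s and Shelah \cite{ErSh}. The latter two authors also used a grid of sets to show that $f(m)<2\sqrt m+1$, and they predicted that the constant $2$ is correct.

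\begin{conjecture}[Erd\H{o}s and Shelah]
As $m\to\infty$, the ratio $f(m)/\sqrt m$ tends to $2$.
\end{conjecture}

Fox, Lee and Sudakov \cite{FLS} settled the conjecture by finding $f(m)$ exactly.

\begin{thm}[Fox, Lee and Sudakov]\label{thm:main1}
Every positive integer $m$ satisfies
$$f(m)=\lfloor\sqrt{4m+1}\rfloor-1.$$
\end{thm}

The purpose of this note is to give a simpler proof. The argument in \cite{FLS} splits the family into levels and defines an auxiliary graph on the levels, whose edges record certain pairs of chains. It then colors this graph greedily, bounds each color class through a sequence of three lemmas, and adds up the bounds in two cases.\footnote{Our comparisons and lemma numbers refer to the first arXiv version of \cite{FLS}. We did not have the journal text at hand. As we recall it, the argument there is arranged differently and may also involve the numbers $\alpha_j$ of Section \ref{sec:ES}, so we claim no novelty for their definition.} We keep the levels and the idea of a pair of chains, both of which are due to \cite{FLS}, but need neither the graph nor the coloring. They are replaced by one inequality and a double count. In particular, the two chains now have to be compatible with just one level, rather than with a whole color class.

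For $a\ge2$, call a family \emph{$a$-union-free} if none of its members is the union of $a$ distinct other members, and define $g(m,a)$ in the same way as $f(m)=g(m,2)$. Bar\'at, F\"uredi, Kantor, Kim and Patk\'os \cite{BFKKP} showed that $g(m,a)\le 4a+4a^{1/4}\sqrt m$. The second result of \cite{FLS} is the bound $g(m,a)\ge\max\{a,a^{1/4}\sqrt m/3\}$ for $m\geq a$, obtained by an iteration over dyadic scales. We prove slightly more, with no iteration.

\begin{thm}\label{thm:main2}
If $m\ge a\ge2$, then $g(m,a)\ge\max\{a,a^{1/4}\sqrt m/2\}$.
\end{thm}

Section \ref{sec:ES} contains the proof of Theorem \ref{thm:main1}, and Section \ref{sec:a} that of Theorem \ref{thm:main2}. The two sections are independent and use no outside results. In both, we label a set according to the size of the largest admissible subfamily found up to that point. This is in the spirit of Seidenberg's proof \cite{Se} of the Erd\H{o}s--Szekeres theorem on monotone subsequences.

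\section{The Erd\H{o}s--Shelah conjecture}\label{sec:ES}

Let $\cF$ be a family of $m$ sets whose largest union-free subfamily has size $\alpha$. We will show that
\begin{equation}\label{eq:main}
m\le\alpha+\lfloor\alpha^2/4\rfloor,
\end{equation}
and then check that the grid of Erd\H{o}s and Shelah attains this bound.

Remove the inclusion-maximal sets of $\cF$, then the maximal sets of what is left, and so on. Call the resulting \emph{levels} $\cF_t,\cF_{t-1},\ldots,\cF_1$, in order of removal. Two properties are immediate.

\medskip
{\bf (i)} If $X\subsetneq Y$ are in $\cF$, then $X$ is on a lower level than $Y$.

\smallskip
{\bf (ii)} For $i<t$, every set in $\cF_i$ is contained in a set in $\cF_{i+1}$.
\medskip

\noindent
Write $\alpha_j$ for the size of a largest union-free subfamily of $\cF_1\cup\cdots\cup\cF_j$. By (i), each level is an antichain, so $|\cF_j|\le\alpha_j\le\alpha$.

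The following lemma says that a level can be placed either on top of an earlier union-free family or, at the cost of one set, on top of two long chains. The second construction is the one behind \cite[Lemmas 2.1 and 2.2]{FLS}.

\begin{lem}\label{lem:level}
If $1\le i<j\le t$, then $\alpha_j-|\cF_j|\ge\min\{\alpha_i,\,2(j-i)-1\}$.
\end{lem}

\begin{proof}
Take a union-free $\cG\subseteq\cF_1\cup\cdots\cup\cF_i$ of size $\alpha_i$. If $\cG\cup\cF_j$ is union-free, then $\alpha_j\ge\alpha_i+|\cF_j|$ and we are done. Otherwise it has distinct members with $X\cup Y=Z$. By (i) we have $X,Y\in\cG$, and therefore $Z\in\cF_j$. By (ii) there are a chain $\cX$ of sets containing $X$ and a chain $\cY$ of sets containing $Y$, each consisting of one set from each of the levels $i,\ldots,j-1$. Put
$$\cW=\cX\cup\cY\cup(\cF_j\setminus\{Z\}).$$
By (i), no member of $\cW$ contains $Z=X\cup Y$. Hence $\cX$ and $\cY$ are disjoint, and the union of a set from $\cX$ and a set from $\cY$ is never in $\cW$. The union of two sets from the same chain is one of those two sets, and a set from $\cF_j$ lies in no other member of $\cW$. So $\cW$ is union-free, and $\alpha_j\ge|\cW|=2(j-i)+|\cF_j|-1$.
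\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
For each $j$, give the sets in $\cF_j$ the labels
$$\alpha_j-|\cF_j|+1,\ \ldots,\ \alpha_j,$$
one label to each set. All labels lie between $1$ and $\alpha$. If a label $v$ occurs on two levels $i<j$, then by Lemma \ref{lem:level}
$$\alpha_i\ \ge\ v\ >\ \alpha_j-|\cF_j|\ \ge\ \min\{\alpha_i,\,2(j-i)-1\}.$$
The minimum thus cannot be $\alpha_i$, so $v>2(j-i)-1$, that is, $j-i\le v/2$. It follows that at most $\lfloor v/2\rfloor+1$ sets have label $v$, and
$$m\le\sum_{v=1}^{\alpha}\big(\lfloor v/2\rfloor+1\big)=\alpha+\lfloor\alpha^2/4\rfloor.$$
This proves \eqref{eq:main}.

For the converse we use the grid of \cite{ErSh} with its smallest set deleted, as in \cite{FLS}. Given $k\ge1$, let $p=\lfloor k/2\rfloor$ and $q=\lceil k/2\rceil$. Consider the $pq+p+q=k+\lfloor k^2/4\rfloor$ sets
$$X_{ij}=\{-i,\ldots,-1\}\cup\{1,\ldots,j\},\qquad 0\le i\le p,\quad 0\le j\le q,\quad (i,j)\ne(0,0).$$
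Fixing $i\ge1$ gives one of $p$ \emph{rows}, and fixing $j\ge1$ gives one of $q$ \emph{columns}. Each of these $k$ lines is a chain. If $\cG$ is a union-free subfamily, then every $X_{ij}\in\cG$ is the smallest member of $\cG$ on some line. This is clear when $i=0$ or $j=0$. If it failed for some $i,j\geq 1$, then $\cG$ would contain sets $X_{ij'}$ and $X_{i'j}$ with $j'<j$ and $i'<i$, whose union is $X_{ij}$. Hence $|\cG|\le k$. Passing to subfamilies of the grid, we get $f(m)\le k$ whenever $m\le k+\lfloor k^2/4\rfloor$.

Together with \eqref{eq:main}, this shows that $f(m)$ is the least positive integer $k$ with $m\le k+k^2/4$, or equivalently $(k+2)^2\ge4m+4$. Since no square is $2$ or $3$ modulo $4$, this condition is the same as $k+2>\sqrt{4m+1}$. The least such $k$ is $\lfloor\sqrt{4m+1}\rfloor-1$.
\end{proof}

\section{$a$-union-free subfamilies}\label{sec:a}

Fix $a\ge2$, and let $\cF$ be a family of $m$ sets whose largest $a$-union-free subfamily has size $\beta$. The proof in \cite{FLS} uses two kinds of $a$-union-free families: \emph{ladders}, which are built by stacking antichains, and \emph{$a$-degenerate} families, in which each set contains fewer than $a$ others. It looks for the second kind inside blocks of consecutive levels. We use the same ingredients, but choose the levels so that every block is automatically $a$-degenerate.

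For $Z\in\cF$, let the \emph{rank} $r(Z)$ be the largest size of an $a$-union-free subfamily of $\cF$ consisting of subsets of $Z$. Thus $1\le r(Z)\le\beta$. The next lemma amounts to adding one rung to a ladder; compare \cite[Lemma 3.1]{FLS}.

\begin{lem}\label{lem:rung}
Let $X\subseteq Z$ be members of $\cF$, and let $\cA\subseteq\cF$ be an antichain whose members are all contained in $Z$ and none in $X$. Then $r(Z)\ge r(X)+|\cA|$.
\end{lem}

\begin{proof}
Let $\cG\subseteq\cF$ be an $a$-union-free family of $r(X)$ subsets of $X$. It is disjoint from $\cA$, so it suffices to show that $\cG\cup\cA$ is $a$-union-free. Suppose that a member $Y$ is the union of $a$ others. If $Y\in\cG$, then these others are subsets of $X$ and so belong to $\cG$, contrary to the choice of $\cG$. If $Y\in\cA$, then they again belong to $\cG$, because $\cA$ is an antichain. This gives $Y\subseteq X$, which is also a contradiction.
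\end{proof}

We deduce Theorem \ref{thm:main2} from the following more precise bound.

\begin{thm}\label{thm:blocks}
If $k$ is a positive integer with $k(k+1)/2\le a$, then $m\le\beta\lceil\beta/k\rceil$.
\end{thm}

\begin{proof}
Lemma \ref{lem:rung} with $\cA=\{Z\}$ shows that $r(X)<r(Z)$ whenever $X\subsetneq Z$. In particular, sets of equal rank form an antichain. Next, for $Z\in\cF$ and $j\ge1$, at most $j+1$ members of $\cF$ of rank $r(Z)-j$ are contained in $Z$. Indeed, if $X$ is one of them and $\cA$ consists of the rest, then the lemma gives $|\cA|\le j$.

Now split $\cF$ into $\lceil\beta/k\rceil$ blocks, each formed by the sets of at most $k$ consecutive ranks. The number of proper subsets that a set has in its own block is at most
$$\sum_{j=1}^{k-1}(j+1)=\frac{k(k+1)}2-1<a.$$
So each block is $a$-union-free, and has at most $\beta$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
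Any $a$ sets form an $a$-union-free family, so $\beta\ge a$. Let $k=\lfloor\sqrt a\rfloor$. Then $k(k+1)/2\le k^2\le a$ and $\sqrt a/2\le k\le\beta$, so Theorem \ref{thm:blocks} gives $m\le2\beta^2/k\le4\beta^2/\sqrt a$.
\end{proof}

\section{Concluding Remarks}

Like the proof in \cite{FLS}, our proof of Theorem \ref{thm:main1} yields a polynomial-time algorithm, since the numbers $\alpha_j$ need not be computed. For $j=1,\ldots,t$ in turn, run the proof of Lemma \ref{lem:level} with $\cG=\cG_i$ for each $i<j$, and let $\cG_j$ be the largest among $\cF_j$ and the union-free families so obtained. Then $|\cG_j|\ge|\cF_j|$, and the lemma holds with $|\cG_i|,|\cG_j|$ in place of $\alpha_i,\alpha_j$. The double count uses nothing else, so the largest $\cG_j$ has at least $f(m)$ members.

Bar\'at et al.\ \cite{BFKKP} asked for the limit of $g(m,a)/(a^{1/4}\sqrt m)$ as $m\to\infty$. They observed that it lies between $1/3$ and $4$ if it exists, and sketched how to lower $4$ to $\sqrt8$. Theorem \ref{thm:blocks} implies $g(m,a)>\sqrt{km}-k$, and the largest permitted $k$ exceeds $\sqrt{2a}-2$. Therefore
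$$\liminf_{a\to\infty}\ \liminf_{m\to\infty}\ \frac{g(m,a)}{a^{1/4}\sqrt m}\ \ge\ 2^{1/4}.$$
We do not know the correct constant.

\end{document}
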